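# Exact Tests and Compatible Confidence Intervals for the Nonparametric Behrens-Fisher Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $C^2$-test of Schüürhuis, Konietschke and Brunner for the Mann-Whitney effect $\theta$ comes with range-preserving compatible confidence intervals, but its level is only asymptotic. We construct an explicit randomized rank procedure whose type-I error rate is exactly $\alpha$ and whose compatible intervals cover with probability exactly $1-\alpha$. This holds for all sample sizes, all levels and all pairs of distributions with $0<\theta<1$, with or without ties. The one-sided tests are unbiased and maximin at every effect size. For every data set, each new confidence limit lies within $(6+4z^2+\Lambda)/m$ of the corresponding $C^2$-limit. Here $m\ge2$ is the smaller sample size, $z$ is the normal quantile, and $\Lambda$ depends only on the auxiliary random number and has an exponential tail. Exactness therefore costs nothing to first order. We also show that randomization is unavoidable, and that neither the order of this bound nor its exponential tail can be improved.

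*Key words:* Mann-Whitney effect; $C^2$-test; Similar test; Birnbaum-Klose inequality; Random matching.

## 1 Introduction

Two independent groups often differ in spread and shape as well as location, and outcomes may be merely ordinal. A natural target is then the Mann-Whitney effect
$$\theta=\mathrm P(X_1<X_2)+\tfrac12\mathrm P(X_1=X_2).$$
Testing $\mathcal H_0:\theta=1/2$ with both distributions unrestricted is the nonparametric Behrens-Fisher problem.

The usual solutions studentize the rank estimator of $\theta$. Brunner and Munzel (2000) refer it to a $t$-distribution, while Neubert and Brunner (2007) and Pauly et al. (2016) use its permutation distribution. Schüürhuis et al. (2025) combine an unbiased variance estimator with the Birnbaum-Klose bound. Their main result is that the resulting statistic $C^2$ is asymptotically $\chi^2_1$-distributed and has compatible, range-preserving confidence intervals. Their simulations show good error control at small levels, but the coverage deteriorates for extreme effects, a problem they leave open. For unequal distributions, all these tests are justified only asymptotically.

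Guarantees in finite samples can be obtained from concentration inequalities (Hoeffding, 1963), from confidence bands for the two distributions (e.g. Xu and Tan, 2026), or by matching the samples at random and applying a binomial test (Schlag, 2008). The first two approaches are conservative. The randomized sign test on a matching is exact, but it uses only $m$ of the comparisons and loses a fixed share of the information.

Recent work on a single mean suggests another route. Hoeffding (1977) showed that symmetric unbiased estimators of zero under a mean constraint are sums of leave-one-out terms. Zhu and Duchi (2026) chose these terms as minima of two integrals and obtained an efficient extension of the Clopper-Pearson test. The preprint *Leave-One-Out Testing by Betting* (2026) gives randomized intervals with exact coverage for a bounded mean. Our test function is a two-sample analogue of the function used by Zhu and Duchi, and these two papers are the closest earlier work. They do not apply directly, because the $n_1n_2$ comparisons are dependent. In particular, the argument of Zhu and Duchi rests on a total order of the deleted observations, whereas deleted pairs are only partially ordered.

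Here we overcome this by a switching argument for random matchings. The result is an exact pivot for $\theta$ that can be inverted into nested intervals. A real-rootedness theorem for permanents then links the pivot to the variance estimator in $C^2$. It follows that the $C^2$-limits can be made exact by moving them a distance of order $1/m$, which is optimal.

Section 2 introduces an example, Section 3 the model, and Section 4 the tests. Section 5 states the results on error rate, coverage, power and length. Section 6 returns to the example, and Section 7 discusses limitations. Longer proofs are in the Appendix.

## 2 Data Example

We use the artificial data of Schüürhuis et al. (2025, Table 2), with the smaller group listed first.

| Sample | Outcome |
|---|---|
| 1 ($n_1=7$) | 744, 820, 1851, 1957, 2044, 2984, 3364 |
| 2 ($n_2=10$) | 1956, 2000, 2051, 2370, 2603, 3233, 3721, 3828, 4000, 4428 |

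The estimated effect is $0.8$. The $C^2$-test gives a two-sided p-value of $0.0282$ and the 95% interval $[0.53,0.93]$. With only seven observations in one group, the asymptotic justification of these numbers is doubtful.

## 3 Notation and Nonparametric Model

### 3.1 The Mann-Whitney Effect

Let $X_{ik}\sim F_i$, $k=1,\dots,n_i$, $i=1,2$, be independent, with $F_1,F_2$ arbitrary. Put $N=n_1+n_2$, $m=\min\{n_1,n_2\}$ and $n=\max\{n_1,n_2\}$. Let $\mathcal E$ be the set of all $n_1n_2$ *pairs* $e=(k,l)$, and write
$$c_e=c_{kl}=\mathbf 1\{X_{1k}<X_{2l}\}+\tfrac12\mathbf 1\{X_{1k}=X_{2l}\},\qquad \widehat\theta=\frac1{n_1n_2}\sum_{e}c_e .$$
Then $\mathrm Ec_e=\theta$. We denote a hypothesized value of $\theta$ by $\vartheta\in(0,1)$. For a one-sided level $\alpha\in(0,1)$ we write $z=\Phi^{-1}(1-\alpha)$, which is negative when $\alpha>1/2$.

### 3.2 Variance Estimation

For $m\ge2$, the unbiased estimator of $\sigma_N^2=\operatorname{Var}(\widehat\theta)$ due to Bamber (1975) is
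$$\widehat\sigma_N^2=\widehat\theta^{\,2}-\frac{1}{n_1(n_1-1)n_2(n_2-1)}\sum_{k\ne k'}\sum_{l\ne l'}c_{kl}c_{k'l'} .\tag{1}$$
Expanding the squares in the rank formula of Brunner and Konietschke (2025) gives the same expression.

### 3.3 Random Matchings

A *matching* is a set of $m$ pairs, no two of which share an observation. Draw a matching $M$ uniformly at random, and break ties by attaching independent uniform labels to the observations. Call a pair *won* if its member from sample 1 is the smaller one, and *lost* otherwise. Let $K$ be the number of won pairs in $M$. Let $K_e$ be the corresponding count, on $m-1$ pairs, for the data with both observations of $e$ deleted.

We write $\mathrm P^*$ and $\mathrm E^*$ for probabilities and expectations given the data. Unconditionally, $K\sim\operatorname{Bin}(m,\theta)$. The conditional laws of $K$ and $K_e$ depend only on the ranks and can be computed without resampling (Appendix A.5).

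**Lemma 3.1.** *For every data set there are $p_1,\dots,p_m\in[0,1]$ with $\mathrm E^*t^K=\prod_{j=1}^m(1-p_j+p_jt)$. Their mean is $\widehat\theta$, and for $m\ge2$,*
$$\widehat\sigma_N^2=\frac1{m(m-1)}\sum_{j=1}^m(p_j-\widehat\theta)^2\le\frac{\widehat\theta(1-\widehat\theta)}{m-1}.$$

The proof is in Appendix A.1. Thus $\widehat\theta$ and $\widehat\sigma_N$ are the mean and standard error of $m$ pseudo-observations in $[0,1]$. The inequality is the empirical Birnbaum-Klose bound of Brunner and Konietschke (2025).

## 4 Tests for the Nonparametric Behrens-Fisher Problem

### 4.1 The $C^2$-Test

Put $\widehat q=\widehat\sigma_N^2/\{\widehat\theta(1-\widehat\theta)\}$, and $\widehat q=1/m$ if $\widehat\theta\in\{0,1\}$. The statistic and the confidence limits of Schüürhuis et al. (2025) are
$$C^2_\vartheta=\frac{(\widehat\theta-\vartheta)^2}{\widehat q\,\vartheta(1-\vartheta)},\qquad 
L^r_\alpha=\frac{2\widehat\theta+\widehat qz^2-z\sqrt{\widehat q^{\,2}z^2+4\widehat\sigma_N^2}}{2(1+\widehat qz^2)}.$$
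Their two-sided interval is $[L^r_{\alpha/2},L^r_{1-\alpha/2}]$. The limits lie in $[0,1]$ and satisfy
$$\widehat\theta-L^r_\alpha=z\{\widehat q\,L^r_\alpha(1-L^r_\alpha)\}^{1/2}.\tag{2}$$

At any given sample size, the coverage can be arbitrarily small. For binary outcomes with success probabilities $\varepsilon$ and $2\varepsilon$ we have $\theta>1/2$. As $\varepsilon\to0$, however, all observations are tied with probability tending to one, and the interval is then $\{1/2\}$.

### 4.2 The Sign Test on a Random Matching

Let $b_j(k)=\binom jk\vartheta^k(1-\vartheta)^{j-k}$, $G(k)=\sum_{i\le k}b_m(i)$ and $\bar G=1-G$. The most powerful level-$\alpha$ test of $\theta\le\vartheta$ based on $K$ rejects with probability
$$\varphi^S(K)=\min\{1,\max\{0,\rho(K)\}\},\qquad \rho(k)=\frac{\alpha-\bar G(k)}{b_m(k)} .$$
Its power $\beta_m(\theta)=\mathrm E\varphi^S(K)$ is a binomial sum, and its inversion gives the limits of Stevens (1950). The test is inefficient. For continuous $F_1=F_2$ and $n_1=n_2$, the variance of $K/m$ is $1/(4m)$, whereas $\sigma_N^2\sim1/(6m)$.

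We rewrite this test in a form that can be improved. For $0\le k\le m-1$ put
$$a(k)=\frac{G(k)}{\vartheta(1-\vartheta)b_{m-1}(k)},\qquad \bar a(k)=\frac{\bar G(k)}{\vartheta(1-\vartheta)b_{m-1}(k)},\qquad g(k)=\min\{\alpha a(k),(1-\alpha)\bar a(k)\},$$
and set all three functions to zero at $k=-1$ and $k=m$. We shall use
$$m\vartheta\, b_{m-1}(k-1)=k\,b_m(k),\qquad m(1-\vartheta)\,b_{m-1}(k)=(m-k)\,b_m(k).\tag{3}$$
Since $\min\{\alpha G,(1-\alpha)\bar G\}=\min\{\alpha,\bar G\}-\alpha\bar G$, these identities give
$$\varphi^S(k)=\alpha+\frac km(1-\vartheta)g(k-1)-\frac{m-k}m\vartheta g(k).\tag{4}$$

For a set $I$ of pairs determined by the data, let $W_I$ and $D_I$ count the won and the lost pairs in $M\cap I$. Each pair $e$ belongs to $M$ with probability $m/(n_1n_2)$. Given this event, it is won with probability $c_e$, and the number of other won pairs in $M$ is an independent copy of $K_e$. Hence, for any function $f$,
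$$\frac1{n_1n_2}\sum_{e\in I}(c_e-\vartheta)\,\mathrm E^*f(K_e)=\frac1m\mathrm E^*\{(1-\vartheta)W_If(K-1)-\vartheta D_If(K)\}.\tag{5}$$
Taking $I=\mathcal E$ and $f=g$ yields
$$\mathrm E^*\varphi^S(K)=\alpha+\frac1{n_1n_2}\sum_e(c_e-\vartheta)\,\mathrm E^*\min\{\alpha a(K_e),(1-\alpha)\bar a(K_e)\}.\tag{6}$$

### 4.3 An Exact Test for $\mathcal H_0:\theta=\vartheta$

The new test interchanges the expectation and the minimum in (6). With $A_e=\mathrm E^*a(K_e)$ and $\bar A_e=\mathrm E^*\bar a(K_e)$, define
$$\varphi(\vartheta,\alpha)=\alpha+\frac1{n_1n_2}\sum_e(c_e-\vartheta)\min\{\alpha A_e,(1-\alpha)\bar A_e\}.\tag{7}$$
It is not evident that this is a probability, or that it is monotone in $\vartheta$. Both facts are proved in Appendix A.2.

**Theorem 4.1.** *For every data set, $\varphi$ is continuous on $(0,1)\times[0,1]$, nonincreasing in $\vartheta$ and nondecreasing in $\alpha$. It satisfies $\varphi(\vartheta,0)=0$ and $\varphi(\vartheta,1)=1$, so it takes values in $[0,1]$.*

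Let $U$ be uniform on $(0,1)$ and independent of the data. We reject $\theta\le\vartheta$ at level $\alpha$ if $U<\varphi(\vartheta,\alpha)$. The associated p-value and confidence limit are
$$\pi(\vartheta)=\max\{\alpha\in[0,1]:\varphi(\vartheta,\alpha)\le U\},\qquad L_\alpha=\sup\{\vartheta\in(0,1):\varphi(\vartheta,\alpha)>U\},$$
with $\sup\emptyset=0$. By Theorem 4.1,
$$\pi(\vartheta)<\alpha\iff U<\varphi(\vartheta,\alpha)\iff L_\alpha>\vartheta.\tag{8}$$

For $\mathcal H_0:\theta=\vartheta$, we use the two-sided p-value $2\min\{\pi(\vartheta),1-\pi(\vartheta)\}$ and the interval $[L_{\alpha/2},L_{1-\alpha/2}]$. These intervals lie in $[0,1]$ and are nested in $\alpha$. By (8) they are compatible with the test, apart from boundary events of probability zero.

## 5 Finite-Sample Properties

### 5.1 Type-I Error Rate and Coverage

**Theorem 5.1.** *For all $n_1,n_2\ge1$ and all $F_1,F_2$ with $0<\theta<1$, the p-value $\pi(\theta)$ is uniform on $(0,1)$. For every $\alpha\in(0,1)$,*
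$$\mathrm P(L_\alpha>\theta)=\alpha,\qquad \mathrm P(L_{\alpha/2}\le\theta\le L_{1-\alpha/2})=1-\alpha .$$

*Proof.* The minimum in (7) is bounded and does not involve the two observations of $e$, so it is independent of $c_e$. Hence $\mathrm E\varphi(\theta,\alpha)=\alpha$. Because $0\le\varphi\le1$, this is the probability of the events in (8) at $\vartheta=\theta$. Finally, $L_{1-\alpha/2}=\theta$ forces $U=\varphi(\theta,1-\alpha/2)$, which has probability zero. ∎

**Remark 5.2.** The proof uses only independence and $\mathrm Ec_e=\theta$ for every pair, so the observations within a sample need not be identically distributed. If $\theta\in\{0,1\}$, then $\varphi$ is almost surely the sign test, and the interval covers with probability $1-\alpha/2$.

### 5.2 Power

**Theorem 5.3.** *For all $F_1,F_2$,*
$$\mathrm E\varphi(\vartheta,\alpha)\ge\beta_m(\theta)\ge\alpha\quad\text{if }\theta>\vartheta,\qquad \mathrm E\varphi(\vartheta,\alpha)\le\beta_m(\theta)\le\alpha\quad\text{if }\theta<\vartheta.$$
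*Moreover, for every $\theta>\vartheta$, no level-$\alpha$ test of the hypothesis that the effect is at most $\vartheta$ has power greater than $\beta_m(\theta)$ at all $F_1,F_2$ with effect $\theta$. Thus $\varphi$ is unbiased, and it is maximin for all effect sizes simultaneously.*

*Proof.* By (6), (7) and independence, for any pair $e$,
$$\mathrm E\varphi(\vartheta,\alpha)-\beta_m(\theta)=(\theta-\vartheta)\,\mathrm E\big[\min\{\alpha A_e,(1-\alpha)\bar A_e\}-\mathrm E^*g(K_e)\big].$$
The bracket is nonnegative by Jensen's inequality. Likewise, $\beta_m(\theta)-\alpha=(\theta-\vartheta)\mathrm Eg(K_e)$ with $g\ge0$.

For the second claim, note that exchanging the samples and reversing all signs preserves $\theta$. We may therefore assume $n_1=m$. Consider the family
$$F_1=\theta\operatorname{Unif}(-1,0)+(1-\theta)\operatorname{Unif}(1,2),\qquad F_2=\operatorname{Unif}(0,1).\tag{9}$$
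Its effect is $\theta$. The number of negative observations is sufficient and is $\operatorname{Bin}(m,\theta)$, so the Neyman-Pearson lemma bounds the power by $\beta_m(\theta)$. ∎

The same statements hold for the opposite one-sided hypothesis, tested by $1-\varphi(\vartheta,1-\alpha)$. For planning a one-sided trial, the smallest $m$ with $\beta_m(\theta)\ge0.8$ guarantees 80% power whatever the distributions, and no level-$\alpha$ test can give that guarantee with a smaller $m$.

### 5.3 Distance from the $C^2$-Interval

Put $\Lambda=-\log\min\{U,1-U\}$, so that $\mathrm P(\Lambda>t)\le2e^{-t}$.

**Theorem 5.4.** *Let $m\ge2$. For every data set, every $U\in(0,1)$ and every $\alpha\in(0,1)$,*
$$|L_\alpha-L^r_\alpha|\le\frac{6+4z^2+\Lambda}{m}.$$

The bound is deterministic and is proved in Appendix A.3. In regular cases the intervals have length of order $m^{-1/2}$. The exact interval then has the same first-order length as the $C^2$-interval, and the influence of $U$ is of smaller order.

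The theorem also gives the $\chi^2_1$-approximation of Schüürhuis et al. a finite-sample form.

**Corollary 5.5.** *Let $m\ge2$ and $0<\theta<1$. Then $Z=\Phi^{-1}\{1-\pi(\theta)\}$ is exactly standard normal, and almost surely*
$$|\widehat\theta-\theta-Z\widehat\sigma_N|\le\frac{6+6Z^2+\Lambda}{m}.$$
*Along any sequence of sample sizes and distributions for which $m\widehat\sigma_N\to\infty$ in probability,*
$$C^2_\theta=Z^2+O_P\{1/(m\widehat\sigma_N)\}.$$

### 5.4 Limits to Further Improvement

One would prefer an exact procedure that needs no randomization, or one that stays closer to the $C^2$-limits. Neither exists. The proof of the following result is in Appendix A.4.

**Proposition 5.6.** *Let $m\ge2$, and let $L$ be any, possibly randomized, confidence limit.*

*(a) Suppose that $\mathrm P(L>\theta)\le\alpha<1/2$ for all $F_1,F_2$. Then there is a data set on which $L^r_\alpha-L\ge\{1-(2\alpha)^{1/m}\}/2$ with probability at least $1/2$.*

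*(b) Suppose that $\mathrm P(L>\theta)=\alpha$ for all $F_1,F_2$ with $0<\theta<1$. Then for every $0\le t<m/2$ there is a data set on which $L^r_\alpha-L\ge(t-3z^2)/m$ with probability at least $(1-\alpha)e^{-4t}$.*

*(c) No non-randomized test rejects with probability $\alpha\in(0,1)$ at all $F_1,F_2$ with $\theta=1/2$. Unless $2^m\alpha$ is an integer, this remains true within the continuous distributions for tests that depend only on the set of ranks of sample 1.*

For $\alpha\le1/4$, the bound in (a) has order $\min\{1,(1+z^2)/m\}$. Thus Theorem 5.4 has the optimal order in both $m$ and $\alpha$, even among conservative procedures. Part (b) shows that an exact procedure needs a term with an exponential tail, such as $\Lambda/m$.

## 6 Analysis of the Example

We test $\mathcal H_0:\theta=1/2$ at the two-sided 5% level, so $\vartheta=1/2$ and $\alpha=0.025$. Given the data of Section 2, $K$ takes the values $3,\dots,7$ with probabilities $(9,349,1867,2239,576)/5040$. The sign test on a random matching rejects with probability $0.254$.

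The minimum in (7) equals $\alpha A_e$ for all but seven pairs. The exceptions pair $3364$ with the five smallest values of sample 2, and $2984$ with the two smallest. All seven are lost. Using (11) below, we obtain
$$\varphi(\tfrac12,0.025)=0.025\cdot2^7\cdot\frac{576}{5040}+\frac1{140}\sum_{\text{seven pairs}}\{\alpha A_e-(1-\alpha)\bar A_e\}=0.366+0.026=0.392 .$$
There is no rejection in the other direction, and the one-sided p-value $\pi(1/2)$ is below $0.08$ for every $U$.

The exact analysis therefore treats these data as borderline. With $m=7$ the randomization matters, as it does for a binomial test with seven trials. One may report $\varphi$ itself, as proposed by Geyer and Meeden (2005).

## 7 Discussion and Outlook

The nonparametric Behrens-Fisher problem has an explicit exact solution with compatible, range-preserving intervals that agree with the $C^2$-intervals to first order. Its coverage does not deteriorate for extreme effects, heavy ties, unbalanced designs or small levels.

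The price is one auxiliary random number, which Proposition 5.6 shows to be necessary. The constants in Theorem 5.4 are not optimized, and that bound is uninformative in very small samples. Theorems 5.1 and 5.3 have no such restriction. We have not carried out simulations, and we do not claim that the test is admissible or uniformly most powerful among unbiased tests. Unbiasedness is proved for each direction separately, but not for the two-sided test.

The proofs use the ordering of the outcomes twice, in the switching argument and in Lemma 3.1. Extensions to generalized pairwise comparisons that are not transitive would need a replacement for both steps.

## Appendix

Exchanging the samples and reversing all signs transposes the matrix $(c_{kl})$ and changes none of the statistics. We therefore assume $n_1=m$ and $n_2=n$.

### A.1 Proof of Lemma 3.1

We use the monotone column permanent theorem of Brändén et al. (2011): if the real $n\times n$ matrix $C$ is weakly decreasing down each column and $J$ is the all-ones matrix, then $\operatorname{per}(xJ+C)$ has only real zeros in $x$.

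Sort sample 1 increasingly and append $n-m$ zero rows to $(c_{kl})$. The resulting matrix $C$ satisfies the hypothesis, and
$$\operatorname{per}(xJ+C)=n!\,x^{n-m}\,\mathrm E^*\prod_{e\in M}(x+c_e).$$
Hence $\mathrm E^*\prod_{e\in M}(x+c_e)=\prod_{j=1}^m(x+p_j)$ with real $p_j$. The left side does not vanish for $x>0$ or $x<-1$, so $p_j\in[0,1]$.

Given $M$, its pairs are won independently with probabilities $c_e$. Therefore
$$\mathrm E^*t^K=\mathrm E^*\prod_{e\in M}\{1+(t-1)c_e\}=\prod_j\{1+(t-1)p_j\}.$$
Comparing coefficients and using (1) gives
$$\sum_jp_j=m\widehat\theta,\qquad \sum_{i\ne j}p_ip_j=m(m-1)(\widehat\theta^{\,2}-\widehat\sigma_N^2).$$
The variance formula follows, and $p_j^2\le p_j$ gives the inequality. ∎

### A.2 Proof of Theorem 4.1

Continuity and the values at $\alpha=0,1$ are immediate from (7). It remains to prove monotonicity.

**Step 1: the minimum switches on an upper set.** Write $(k,l)\preceq(k',l')$ if $X_{1k}\ge X_{1k'}$ and $X_{2l}\le X_{2l'}$. Call $I\subseteq\mathcal E$ an *upper set* if $e\in I$ and $e\preceq f$ imply $f\in I$.

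Let $b_{m-1,q}$ be the binomial mass function with success probability $q$. The beta integral for binomial tails gives
$$a(k)=\frac{m}{\vartheta(1-\vartheta)}\int_\vartheta^1\frac{b_{m-1,q}(k)}{b_{m-1,\vartheta}(k)}\,dq,\qquad 
\bar a(k)=\frac{m}{\vartheta(1-\vartheta)}\int_0^\vartheta\frac{b_{m-1,q}(k)}{b_{m-1,\vartheta}(k)}\,dq.\tag{10}$$
Thus $a$ is nondecreasing and $\bar a$ is nonincreasing on $\{0,\dots,m-1\}$.

Suppose that $e\preceq f$. The data without $f$ arise from the data without $e$ by weakly increasing an observation of sample 1 and weakly decreasing an observation of sample 2. So $K_f$ is stochastically at most $K_e$ given the data, and hence $A_f\le A_e$ and $\bar A_f\ge\bar A_e$. It follows that
$$I(\vartheta,\alpha)=\{e:\alpha A_e<(1-\alpha)\bar A_e\}$$
is an upper set.

**Step 2: a switching inequality.** Fix an upper set $I$. Put $w=W_I/K$ and $d=D_I/(m-K)$, with the conventions $w=1$ if $K=0$ and $d=0$ if $K=m$. We claim that
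$$\Delta_k:=\mathrm E^*[(w-d)\mathbf 1\{K=k\}]\ge0,\qquad k=0,\dots,m.$$
This is clear for $k=0$ and $k=m$, so let $0<k<m$.

Condition on the tie-breaking labels. The observations are then totally ordered. Both $I$ and the set $\mathcal W$ of won pairs are upper sets for the refined order on pairs. For a matching with $k$ won pairs,
$$k(m-k)(w-d)=\sum_{e\in M\cap\mathcal W}\ \sum_{f\in M\setminus\mathcal W}\big(\mathbf 1\{e\in I\}-\mathbf 1\{f\in I\}\big).$$

A triple $(M,e,f)$ contributes $-1$ exactly when $e\in\mathcal W\setminus I$ and $f\in I\setminus\mathcal W$. Then $e$ and $f$ are incomparable, because both sets are upper sets. Exchanging their partners therefore produces a pair $e'$ above both and a pair $f'$ below both. We have
$$e'\in\mathcal W\cap I,\qquad f'\notin\mathcal W\cup I .$$
The new matching $M'$ again has $k$ won pairs, and $(M',e',f')$ contributes $+1$.

This map is injective. Exchanging partners once more recovers $M$ and $\{e,f\}$, and $e$ is the one that is won. Summing over all matchings with $k$ won pairs proves the claim.

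**Step 3: a representation of $\varphi$.** Let $\varphi_I$ denote (7) with the minimum replaced by $\alpha A_e$ on $I$ and by $(1-\alpha)\bar A_e$ off $I$. Put
$$r(k)=G(k-1)/b_m(k),\qquad s(k)=\bar G(k)/b_m(k).$$
As functions of $\vartheta$, $r(k)$ is nonincreasing and $s(k)$ is nondecreasing. Indeed, they are positive combinations of negative and of positive powers of $\vartheta/(1-\vartheta)$, respectively. Also $r(0)=s(m)=0$.

Apply (5) to $(I,a)$ and to $(\mathcal E\setminus I,\bar a)$, and simplify with (3). With $r=r(K)$ and $s=s(K)$, this gives
$$\varphi_I=\alpha+\alpha\,\mathrm E^*\{wr-d(1+r)\}+(1-\alpha)\,\mathrm E^*\{(1-w)(1+s)-(1-d)s\}.$$
The conventions in Step 2 make the terms with $K=0$ and $K=m$ correct. Since $\rho=\alpha(1+r)-(1-\alpha)s$, we obtain
$$\varphi_I=1-\mathrm E^*w+\sum_{k=0}^m\Delta_k\,\rho(k).$$

For a fixed $I$, neither $\mathrm E^*w$ nor $\Delta_k$ depends on $(\vartheta,\alpha)$. Each $\rho(k)$ is nonincreasing in $\vartheta$ and nondecreasing in $\alpha$. By Step 2, the same holds for $\varphi_I$ whenever $I$ is an upper set. For later use we record the two extreme cases:
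$$\varphi_{\mathcal E}=\frac{\alpha\,\mathrm P^*(K=m)}{\vartheta^m},\qquad 1-\varphi_\emptyset=\frac{(1-\alpha)\,\mathrm P^*(K=0)}{(1-\vartheta)^m}.\tag{11}$$

**Step 4: joining the pieces.** Let $\pi_e(\vartheta)=\bar A_e/(A_e+\bar A_e)$, so that $I(\vartheta,\alpha)=\{e:\pi_e(\vartheta)>\alpha\}$. By (3),
$$\frac{\bar A_e}{A_e}=\frac{\mathrm E^*\{s(K_e)/(m-K_e)\}}{\mathrm E^*[\{1+r(K_e)\}/(m-K_e)]}.$$
This ratio increases strictly and continuously from $0$ to $\infty$ as $\vartheta$ runs through $(0,1)$. For $0<\alpha<1$ there is therefore a unique $\lambda_e\in(0,1)$ with $\pi_e(\lambda_e)=\alpha$, and $I(\vartheta,\alpha)=\{e:\lambda_e<\vartheta\}$.

If either argument is fixed, $I(\vartheta,\alpha)$ thus changes only finitely often. Between changes, $\varphi$ equals $\varphi_I$ for a fixed upper set. Step 3 and continuity complete the proof. ∎

### A.3 Proofs of Theorem 5.4 and Corollary 5.5

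Both limits lie in $[0,1]$, so in Theorem 5.4 we may assume $m>6+4z^2$. In particular, $m\ge7$.

**Step 1: reduction to the roots $\lambda_e$.** Let $\lambda_-=\min_e\lambda_e$ and $\lambda_+=\max_e\lambda_e$. For $\vartheta\ge\lambda_+$ we have $\varphi=\varphi_{\mathcal E}$. By (11) and $\varphi(\lambda_+,\alpha)\le1$,
$$\varphi(\vartheta,\alpha)\le(\lambda_+/\vartheta)^m\le e^{-m(\vartheta-\lambda_+)}.$$
Similarly, $1-\varphi(\vartheta,\alpha)\le e^{-m(\lambda_--\vartheta)}$ for $\vartheta\le\lambda_-$. Hence
$$\lambda_--\Lambda/m\le L_\alpha\le\lambda_++\Lambda/m .$$
It suffices to show that $m|\lambda_e-L_\alpha^r|\le6+4z^2$ for each pair $e$.

**Step 2: comparison with a gamma distribution.** Fix $e$ and take $\vartheta=\lambda_e$. Let $\widehat\theta_e$, $\widehat\sigma_e^2$ and $p_1,\dots,p_{m-1}$ be the quantities of Lemma 3.1 for the data without $e$. Put
$$\xi_j=p_j-\vartheta,\qquad S=\sum_j\xi_j,\qquad Q=\sum_j\xi_j^2,\qquad R(u)=\prod_j(1+u\xi_j).$$
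Substituting $q=\vartheta+\vartheta(1-\vartheta)u$ in (10) and using Lemma 3.1 gives
$$A_e=m\int_0^{1/\vartheta}R(u)\,du,\qquad \bar A_e=m\int_{-1/(1-\vartheta)}^0R(u)\,du .$$

The function
$$h(x)=\frac{x-\log(1+x)}{x^2}=\int_0^1\frac{t}{1+tx}\,dt$$
is decreasing on $(-1,\infty)$. As in Fan et al. (2015), we compare $h(u\xi_j)$ with $h(-u)$, using $\xi_j\ge-1$. This gives
$$R(u)\ge(1-u)^Qe^{u(S+Q)}\qquad(0\le u<1),$$
and the reverse inequality for $-1/(1-\vartheta)<u\le0$.

Let $\Gamma_\nu$ be gamma distributed with shape $\nu$ and scale one. If $S+Q>0$, the substitution $x=(S+Q)(1-u)$ shows that
$$\alpha=\frac{\bar A_e}{A_e+\bar A_e}\le\mathrm P(\Gamma_{Q+1}>S+Q).\tag{12}$$
If $S+Q\le0$, then (12) is trivial.

Next, the upper $\alpha$-quantile of $\Gamma_\nu$ is at most $\nu+z\sqrt\nu+z^2/2$. We include the known signed-root argument (see Harremoës, 2016). The map
$$\eta(y)=\operatorname{sgn}(y-1)\{2(y-1-\log y)\}^{1/2}$$
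is an increasing bijection from $(0,\infty)$ to $\mathbb R$. The density of $\eta(\Gamma_\nu/\nu)$ at $\eta=\eta(y)$ is proportional to
$$e^{-\nu\eta^2/2}\,\frac{\eta}{y-1}=e^{-\nu\eta^2/2}\sqrt{2h(y-1)} .$$
The last factor is decreasing, so $\sqrt\nu\,\eta(\Gamma_\nu/\nu)$ is stochastically at most standard normal. Moreover $\log y\le\eta(y)$, because $e^v-1-v-v^2/2$ has the sign of $v$. Equivalently, $y\le1+\eta(y)+\eta(y)^2/2$. The quantile bound follows.

Together with (12), it gives $S\le1+z\sqrt{Q+1}+z^2/2$. The same argument applies after replacing $(u,\xi_j,\vartheta,\alpha,z)$ by $(-u,-\xi_j,1-\vartheta,1-\alpha,-z)$. Hence
$$|S-z\sqrt{Q+1}|\le1+z^2/2.\tag{13}$$

**Step 3: restoring the deleted pair.** Let $T_0,T_1,T_2$ be the averages, over $k\ne k'$ and $l\ne l'$, of
$$\tfrac12(c_{kl}-c_{k'l'})^2,\qquad \tfrac12(c_{kl}-c_{k'l})(c_{kl'}-c_{k'l'}),\qquad \tfrac12(c_{kl}-c_{kl'})(c_{k'l}-c_{k'l'}).$$
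All three kernels lie in $[0,1/2]$. For the last two, this is because the two factors cannot have opposite signs. Let $T_i'$ denote the same averages without $e$. Expanding (1), for the full and the reduced data, gives
$$m^2\widehat\sigma_N^2=\frac mn\{T_0+(n-1)T_1+(m-1)T_2\},$$
$$V:=(m-1)(m-2)\widehat\sigma_e^2=\frac{m-2}{n-1}\{T_0'+(n-2)T_1'+(m-2)T_2'\}.$$

Deleting $e$ removes at most a fraction $4/m$ of the terms, so $|T_i-T_i'|\le2/m$. The coefficients in the first line sum to at most $2m$. Each is at least its counterpart in the second line, and the differences sum to
$$2+\frac{m(m-1)}n-\frac{(m-2)^2}{n-1}\le5 .$$
Consequently $-4\le m^2\widehat\sigma_N^2-V\le6.5$.

By Lemma 3.1, $Q=V+S^2/(m-1)$. We also have $Q+1\le m$ and $1+z^2/2\le m/6$. Thus (13) gives
$$\frac{S^2}{m-1}\le\frac{2z^2m+2(1+z^2/2)^2}{m-1}\le\frac76\Big(\frac13+\frac{13}6z^2\Big)\le1+3z^2 .$$
It follows that $|Q+1-m^2\widehat\sigma_N^2|\le6+3z^2$, and so
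$$|z|\,\big|\sqrt{Q+1}-m\widehat\sigma_N\big|\le|z|\sqrt{6+3z^2}\le\sqrt3\,(1+z^2).$$

Finally, $S=(m-1)(\widehat\theta_e-\lambda_e)$ and $|\widehat\theta-\widehat\theta_e|\le2/m$. Hence $|m(\widehat\theta-\lambda_e)-S|\le3$. Combining these bounds with (13),
$$m\,|\widehat\theta-z\widehat\sigma_N-\lambda_e|\le4+\sqrt3+(\tfrac12+\sqrt3)z^2.\tag{14}$$

**Step 4: the $C^2$-limit.** This step holds for all $m\ge2$. By (2), $x=\widehat\theta-L_\alpha^r$ satisfies $xz\ge0$. Since $\widehat\sigma_N^2=\widehat q\,\widehat\theta(1-\widehat\theta)$,
$$|x^2-z^2\widehat\sigma_N^2|=z^2\widehat q\,\big|L_\alpha^r(1-L_\alpha^r)-\widehat\theta(1-\widehat\theta)\big|\le z^2\widehat q\,|x|.$$
Factorizing the left side and using Lemma 3.1 gives
$$|\widehat\theta-z\widehat\sigma_N-L_\alpha^r|\le z^2\widehat q\le\frac{z^2}{m-1}.\tag{15}$$
For $m\ge7$, (14) and (15) yield
$$m|\lambda_e-L_\alpha^r|\le4+\sqrt3+\big(\tfrac53+\sqrt3\big)z^2\le6+4z^2 .$$
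This proves Theorem 5.4. ∎

**Proof of Corollary 5.5.** Theorem 5.1 shows that $Z$ is standard normal. By Theorem 5.4 and (15),
$$|\widehat\theta-z\widehat\sigma_N-L_\alpha|\le(6+6z^2+\Lambda)/m$$
for all $\alpha$ simultaneously. By (8), $L_\alpha\le\theta$ at $\alpha=\pi(\theta)$, and $L_\alpha>\theta$ for $\alpha>\pi(\theta)$. Letting $\alpha\downarrow\pi(\theta)$ proves the inequality.

If $m\widehat\sigma_N\to\infty$, then $T=(\widehat\theta-\theta)/\widehat\sigma_N=Z+O_P\{1/(m\widehat\sigma_N)\}$. Lemma 3.1 gives
$$\left|\frac{\theta(1-\theta)}{\widehat\theta(1-\widehat\theta)}-1\right|\le\frac{|T|}{(m-1)\widehat\sigma_N}.$$
Since $C_\theta^2=T^2\,\widehat\theta(1-\widehat\theta)/\{\theta(1-\theta)\}$, the last assertion follows. ∎

### A.4 Proof of Proposition 5.6

Let $\delta_x$ denote the point mass at $x$.

(a) Take $F_2=\delta_0$ and $F_1=\gamma\delta_0+(1-\gamma)\delta_1$ with $\gamma^m=2\alpha$. Then $\theta=\gamma/2$, and all observations are zero with probability $2\alpha$. On that data set we must therefore have $\mathrm P^*(L>\gamma/2)\le1/2$, while $L_\alpha^r=1/2$.

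(b) Put $\vartheta=1/2-t/m$ and $\psi=\mathrm P^*(L\le\vartheta)$. Take $F_2=\delta_0$ and $F_1=\gamma_{-1}\delta_{-1}+\gamma_0\delta_0+\gamma_1\delta_1$. Then
$$\mathrm E\psi=\sum_{x\in\{-1,0,1\}^m}\psi(x)\prod_k\gamma_{x_k}$$
is a polynomial in $\gamma$. It equals $1-\alpha$ on a nondegenerate segment of the line
$$\gamma_{-1}+\gamma_0+\gamma_1=1,\qquad \gamma_{-1}+\gamma_0/2=\vartheta,$$
and hence on the whole line. Evaluating it at $(\gamma_{-1},\gamma_0,\gamma_1)=(-2t/m,\,1+2t/m,\,0)$ gives
$$1-\alpha\le(1+4t/m)^m\max_{x\in\{-1,0\}^m}\psi(x).$$
So $\psi(x)\ge(1-\alpha)e^{-4t}$ for some $x\in\{-1,0\}^m$.

If $j$ entries of $x$ equal $-1$, then
$$\widehat\theta=\frac12+\frac j{2m},\qquad \widehat\sigma_N^2=\frac{j(m-j)}{4m^2(m-1)}\le\frac j{4m^2}.$$
By (15),
$$L_\alpha^r\ge\frac12+\frac{j-|z|\sqrt j}{2m}-\frac{2z^2}m\ge\frac12-\frac{3z^2}m ,$$
which proves (b).

(c) Under $F_1=F_2=\delta_0$, a non-randomized test rejects with probability $0$ or $1$. Under (9) with $\theta=1/2$, the set of ranks of sample 1 is determined by a $\operatorname{Bin}(m,1/2)$ count. The rejection probability is then a multiple of $2^{-m}$. ∎

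### A.5 Computation

Let $N_j$ be the sum of $\prod_ec_e$ over all sets of $j$ disjoint pairs, and let $(x)_j$ denote the falling factorial. Then $\mathrm E^*\binom Kj=N_j/(n)_j$, so
$$\mathrm P^*(K=k)=\sum_{j=k}^m(-1)^{j-k}\binom jk\frac{N_j}{(n)_j}.$$

The $N_j$ are obtained in one pass through the distinct observed values in increasing order, starting from $N_0=1$ and $N_j=0$ for $j>0$. Suppose the current value occurs $t_1$ times in sample 1 and $t_2$ times in sample 2, and that $v$ observations of sample 1 are smaller. Each old $N_j$ then contributes
$$N_j\binom{t_2}{i}\binom{t_2-i}{i'}(v-j)_i\,(t_1)_{i'}\,2^{-i'}$$
to the new $N_{j+i+i'}$. Here $i$ counts the new untied pairs and $i'$ the new tied pairs.

Applying this to each reduced data set gives the laws of all $K_e$ in polynomial time, in exact rational arithmetic. These laws do not depend on $\vartheta$ or $\alpha$. By Theorem 4.1, $L_\alpha$ and $\pi(\vartheta)$ can then be found by bisection.
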